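\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The optimal Minkowski inequality for graded families]{The optimal Minkowski inequality for graded families of ideals on Noetherian local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local ring of dimension $d\ge 2$. Cutkosky proved the Minkowski inequality for graded families of $m_R$-primary ideals of $R$ and found its equality cases. We strengthen the inequality by a term which is quadratic in a natural distance between the two families. The constant depends only on $d$, and it is optimal in every ring, even for ideals. The proof rests on a new integral bound for mixed multiplicities. It uses only intersection products, so it also gives the Minkowski equality without Okounkov bodies. We further characterize equality in the Alexandrov--Fenchel inequality for arbitrary graded families, and we bound the difference of two families at each divisorial valuation by the Minkowski deficit, with the optimal exponent.
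\end{abstract}

\maketitle

\section{Introduction}

We fix a Noetherian local ring $R$ with maximal ideal $m_R$ and dimension $d\ge 2$, and write $\ell$ for length. A graded $m_R$-family $\cI=\{I_n\}_{n\ge0}$ consists of $I_0=R$ and $m_R$-primary ideals $I_n$ for $n>0$, with $I_mI_n\subset I_{m+n}$. We identify an $m_R$-primary ideal $I$ with the family $\{I^n\}$. Cutkosky \cite{C} showed that the multiplicity and the mixed multiplicities
$$
e(\cI)=\lim_{n\to\infty}\frac{e(I_n)}{n^d},\qquad
e(\cI(1),\ldots,\cI(d))=\lim_{n\to\infty}\frac{e(I(1)_n,\ldots,I(d)_n)}{n^d}
$$
exist with no assumption on $R$. The symbol $\cI^{[i]}$ stands for $i$ copies of $\cI$, and $\cI\cJ=\{I_nJ_n\}$.

Let $V(R)$ be the set of $m_R$-valuations. These are the $\mathbb Z$-valued valuations of the quotients of $R$ by minimal primes which are centered at $m_R$ and have residue field of transcendence degree $d-1$ over $R/m_R$. For $v\in V(R)$ put
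$$
v(\cI)=\inf_n \frac{v(I_n)}{n}=\lim_{n\to\infty} \frac{v(I_n)}{n}.
$$
Our starting point is the following theorem.

\begin{Theorem}[Theorems 1.13 and 1.16 \cite{C}]\label{Old}
For graded $m_R$-families $\cI$ and $\cJ$,
$$
e(\cI\cJ)^{1/d}\le e(\cI)^{1/d}+e(\cJ)^{1/d}.
$$
Equality holds if and only if $e(\cJ)^{1/d}v(\cI)=e(\cI)^{1/d}v(\cJ)$ for all $v\in V(R)$.
\end{Theorem}

For ideals this is due to Teissier \cite{T1}, \cite{T2}, Rees and Sharp \cite{RS} and Katz \cite{Ka}. Under conditions on $R$, the inequality was extended to filtrations and graded families in \cite{CSS} and \cite{CRM}, and equality was treated in \cite{C8} and \cite{BLQ}. The characterization of equality is the one main result of \cite{C} whose proof there depends on Okounkov bodies. We know of no earlier quantitative version of Theorem \ref{Old}, even for ideals in a regular local ring.

\subsection{The optimal Minkowski inequality}

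The twist $\cI^{(c)}$ by a real number $c\ge 0$, and the join $\cI\vee\cJ$, are the graded $m_R$-families with terms
$$
(\cI^{(c)})_n=\sum_{m>0,\ m\ge cn}I_m,\qquad (\cI\vee\cJ)_n=\sum_{k=0}^nI_kJ_{n-k}\qquad(n>0).
$$
For a filtration and $c>0$, the twist is $\{I_{\lceil cn\rceil}\}$. The join of two ideals is their sum. If $\alpha=e(\cI)^{1/d}$ and $\beta=e(\cJ)^{1/d}$ are positive, then $\cI^{(1/\alpha)}$ and $\cJ^{(1/\beta)}$ have multiplicity one, and we measure their distance by
$$
\delta=\delta(\cI,\cJ)=1-e\big(\cI^{(1/\alpha)}\vee\cJ^{(1/\beta)}\big)\in[0,1].
$$
For ideals with $e(I)=e(J)$, this is $1-e(I+J)/e(I)$. The number $\delta$ vanishes exactly when the valuative condition of Theorem \ref{Old} holds (Theorem \ref{Equality}). It also controls the Darvas distance of Qi \cite{Q} (Remark \ref{Darvas}). For $0<\theta<1$ and $0\le x\le 1-\delta$, put
$$
B_\theta(x,\delta)=x^{1-\theta}(x+\delta)^\theta+(1-x)^{1-\theta}(1-x-\delta)^\theta .
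$$

\begin{Theorem}\label{Main}
Let $\cI$ and $\cJ$ be graded $m_R$-families of positive multiplicity, and let $e_i=e(\cI^{[d-i]},\cJ^{[i]})$. Then
\begin{enumerate}
\item[1)] there is an $x\in[0,1-\delta]$ such that $e_i\le \alpha^{d-i}\beta^iB_{i/d}(x,\delta)$ for all $0<i<d$;
\item[2)] $\displaystyle e_i\le \alpha^{d-i}\beta^i\Big(1-\frac{2i(d-i)}{d^2}\,\delta^2\Big)$ for $0\le i\le d$;
\item[3)] $\displaystyle e(\cI\cJ)^{1/d}\le \alpha+\beta-\frac{2(d-1)}{d^2}\,\frac{\alpha\beta}{\alpha+\beta}\,\delta^2$;
\item[4)] if $\alpha=\beta=1$, then $e(\cI\cJ)^{1/d}\le(1+\delta)^{1/d}+(1-\delta)^{1/d}$.
\end{enumerate}
\end{Theorem}

These bounds cannot be improved in any ring.

\begin{Theorem}\label{Sharp}
Let $0\le\delta\le 1$ and $0\le x\le 1-\delta$. There is a sequence of pairs $(I,J)$ of $m_R$-primary ideals of $R$ along which
$$
\delta(I,J)\to\delta\quad\mbox{and}\quad
\frac{e(I^{[d-i]},J^{[i]})}{e(I)^{1-i/d}e(J)^{i/d}}\to B_{i/d}(x,\delta)\mbox{ for all }0<i<d.
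$$
In particular, the coefficients of $\delta^2$ in 2) and 3) of Theorem \ref{Main} are optimal, and so is the function of $\delta$ in 4).
\end{Theorem}

The counterpart of 3) for convex bodies is the quadratic stability of the Brunn--Minkowski inequality, proven by Figalli, Maggi and Pratelli \cite{FMP} with a constant that is not optimal. We do not use their theorem.

\subsection{Mixed multiplicities and the equality cases}\label{SubMixed}

We prove Theorem \ref{Main} with extra families held fixed. Let $2\le p\le d$, let $\cK=(\cK(1),\ldots,\cK(d-p))$ be a list of graded $m_R$-families, and put
\begin{equation}\label{notation}
e_i=e(\cI^{[p-i]},\cJ^{[i]},\cK),\qquad \Phi(t)=e\big((\cI\vee\cJ^{(t)})^{[p]},\cK\big)\quad(t>0).
\end{equation}
If $\alpha=e_0^{1/p}$ and $\beta=e_p^{1/p}$ are positive, put
$$
\delta=1-e\big((\cI^{(1/\alpha)}\vee\cJ^{(1/\beta)})^{[p]},\cK\big).
$$
For $p=d$ this agrees with the notation above. The following is our main tool.

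\begin{Theorem}\label{Integral}
$\Phi(t)$ is a concave function of $t^p$, and for $0<i<p$,
$$
e_i\le\frac{i(p-i)}{p}\int_0^\infty\Phi(t)\,\frac{dt}{t^{i+1}}.
$$
\end{Theorem}

Here is the idea of the proof. For ideals, we compute $\Phi$ exactly, as a minimum of finitely many polynomials with nonnegative coefficients. Each $e_i$ is then a weighted sum of moments of these coefficients. The two ingredients, Lemma \ref{Local} and the inequality (\ref{cpos}), are algebraic forms of locality and of the comparison principle for the Monge--Amp\`ere operator of Bedford and Taylor \cite{BT}.

The trivial bound $\Phi(t)\le\min\{e_0,t^pe_p\}$ already gives $e_i^p\le e_0^{p-i}e_p^i$. For $p=2$ this is the Alexandrov--Fenchel inequality
$$
e(\cI,\cJ,\cK)^2\le e(\cI,\cI,\cK)\,e(\cJ,\cJ,\cK).
$$
We will see that its right side may be multiplied by $1-\delta^2$.

To describe the equality cases, let $W(R)$ be the space of real valuations $w$ of $R$, with the value $\infty$ allowed, such that $w(m_R)=1$. Each list $\cL$ of $d-1$ graded $m_R$-families determines a measure $\mu_{\cL}$ on $W(R)$ with $\int w(\cI)\,d\mu_{\cL}=e(\cI,\cL)$ for all $\cI$ (Proposition \ref{Measure}). We say that a property holds \emph{$\cK$-almost everywhere} if it holds almost everywhere for $\mu_{L_1,\ldots,L_{p-1},\cK}$, for all $m_R$-primary ideals $L_1,\ldots,L_{p-1}$.

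Suppose that $\cK$ consists of ideals $K_1,\ldots,K_{d-p}$. We call $v\in V(R)$ \emph{$\cK$-extreme} if the following holds for every $S\subset\{1,\ldots,d-p\}$. The residues of the quotients $f/g$, with $j\in S$, $f,g\in K_j$ and $v(g)=v(K_j)$, generate a field of transcendence degree at least $|S|$ over $R/m_R$.

\begin{Theorem}\label{Equality}
Suppose that $e_0>0$ and $e_p>0$. The following are equivalent.
\begin{enumerate}
\item[1)] $e((\cI\cJ)^{[p]},\cK)^{1/p}=\alpha+\beta$.
\item[2)] $e_i^p=e_0^{p-i}e_p^i$ for some $i$ with $0<i<p$.
\item[3)] $\delta=0$.
\item[4)] $\beta\, w(\cI)=\alpha\, w(\cJ)$ holds $\cK$-almost everywhere.
\end{enumerate}
If $\cK$ consists of ideals, they are also equivalent to
\begin{enumerate}
\item[5)] $\beta\, v(\cI)=\alpha\, v(\cJ)$ for all $\cK$-extreme $v\in V(R)$.
\end{enumerate}
\end{Theorem}

If $e_0e_p=0$, then 1) and 2) hold automatically. When $p=d$, every valuation is extreme, and we recover Theorem \ref{Old} without Okounkov bodies. When $\cI$, $\cJ$ and $\cK$ are all ideals, the equality problem can also be reduced to the classical one by cutting with general elements. The point of Theorem \ref{Equality} is that the families are arbitrary.

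For general $\cK$, no subset of $V(R)$ gives a criterion like 5), as Example \ref{Irrational} shows. We do not give a geometric description of the measures in that case.

The equality problem for mixed volumes of convex bodies was solved for polytopes by Shenfeld and van Handel \cite{SvH}. A solution in general is given in the preprint of Xiong and Zou \cite{XZ}, where convex hulls play a role like that of our joins. Our word ``extreme'' is taken from that subject.

\subsection{A bound at each valuation}

For $v\in V(R)$, let $\cI(v)$ be the family of ideals $I(v)_n=\{f\in R\mid v(f)\ge n\}$. Its multiplicity is positive by Lemma 7.1 \cite{C}. We write $a_+=\max\{a,0\}$.

\begin{Theorem}\label{Bonnesen}
Let $\cI$ and $\cJ$ be graded $m_R$-families and let $e_i=e(\cI^{[d-i]},\cJ^{[i]})$. For all $v\in V(R)$,
$$
e(\cI(v))\,\big(v(\cI)-v(\cJ)\big)_+^d\le e_0-2e_1+e_2 .
$$
\end{Theorem}

\begin{Corollary}\label{BonnCor}
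If $\alpha=e(\cI)^{1/d}$ and $\beta=e(\cJ)^{1/d}$ are positive, then for all $v\in V(R)$,
$$
(\alpha+\beta)^d-e(\cI\cJ)\ \ge\ \alpha\big((\alpha+\beta)^{d-1}-\alpha^{d-1}\big)\,e(\cI(v))\Big(\frac{v(\cI)}{\alpha}-\frac{v(\cJ)}{\beta}\Big)_+^d .
$$
\end{Corollary}

Exchanging $\cI$ and $\cJ$ bounds the negative part. Theorem \ref{Bonnesen} is an equality when $\cI=\cI(v)$ and $J_n=m_R$ for all $n>0$. The exponent $d$ cannot be lowered in either statement (Example \ref{Corner}).

These are local inequalities of Bonnesen type. The proof adapts the method of inner parallel bodies of Diskant \cite{Di}, which Boucksom, Favre and Jonsson \cite{BFJ2} used for projective varieties. Unlike Theorems \ref{Main}--\ref{Equality}, it uses the volume $=$ multiplicity formula.

\section{Intersection products and valuations}\label{SecInt}

The set $V(R)$ is the disjoint union of the sets $V(\hat R/P)$, where $P$ runs over the minimal primes of $\hat R$ with $\dim \hat R/P=d$ (Lemma 5.1 \cite{C}). By a \emph{model} of $\hat R/P$ we mean the normalization $X$ of the blowup of the extension of an $m_R$-primary ideal. The components $E$ of its closed fiber are projective varieties of dimension $d-1$ over $R/m_R$, and they define valuations $v_E\in V(\hat R/P)$. Every element of $V(\hat R/P)$ is of this form on some model (Proposition 4.9 \cite{CM}). By passing to a higher model, we may also make finitely many given $m_R$-primary ideals invertible.

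For $v=v_E$ and $m_R$-primary ideals $L_1,\ldots,L_{d-1}$ which are invertible on $X$, define
$$
d_v(L_1,\ldots,L_{d-1})=\ell(\hat R_P)\,\big(L_1\cO_X\cdot\ldots\cdot L_{d-1}\cO_X\cdot E\big).
$$
By the projection formula, this does not depend on $X$ and vanishes for all but finitely many $v$. It is symmetric, and additive for products in each argument. It is nonnegative because the sheaves $L_j\cO_X$ are globally generated.

By Theorem 5.2 \cite{CM} (Theorem 1.5 \cite{C}), a mixed multiplicity of ideals is minus the intersection product of the corresponding invertible sheaves. Apply this on each $\hat R/P$, write the divisor of $I$ as $\sum v_E(I)E$, and use the associativity formula. The result is
\begin{equation}\label{degree}
e(I,L_1,\ldots,L_{d-1})=\sum_{v\in V(R)}v(I)\,d_v(L_1,\ldots,L_{d-1}).
\end{equation}
Formulas of this kind go back to Rees \cite{R}.

\begin{Lemma}\label{Local}
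Let $I,J$ be $m_R$-primary ideals and let $T$ be a list of $d-2$ such ideals. If $v(I)<v(J)$, then $d_v(I+J,T)=d_v(I,T)$.
\end{Lemma}

\begin{proof}
Choose a model on which $v=v_E$ and on which $I$, $J$, $I+J$ and the members of $T$ are invertible. Write $I\cO_X=(I+J)\cO_X(-U)$ and $J\cO_X=(I+J)\cO_X(-W)$, with $U$ and $W$ effective Cartier divisors. Then $\cO_X(-U)+\cO_X(-W)=\cO_X$, so $U$ and $W$ are disjoint. The hypothesis says that $E$ lies in the support of $W$. Thus $E$ misses $U$, and $I\cO_X$ and $(I+J)\cO_X$ have isomorphic restrictions to $E$.
\end{proof}

\begin{Lemma}\label{Param}
Let $Q=(y_1,\ldots,y_d)$ be $m_R$-primary. If $d_v(Q^{[d-1]})>0$, then $v(y_j)=v(Q)$ for all $j$.
\end{Lemma}

\begin{proof}
Write $v=v_E$. The $y_j$ generate $Q\cO_X|_E$ and define a morphism $E\to\mathbb P^{d-1}$. It is surjective by the hypothesis, so none of these sections is zero on $E$.
\end{proof}

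We turn to graded families. The definitions give
\begin{equation}\label{vals}
\begin{gathered}
v(\cI\cJ)=v(\cI)+v(\cJ),\qquad v(\cI^{(c)})=c\,v(\cI),\\
v(\cI\vee\cJ)=\min\{v(\cI),v(\cJ)\},
\end{gathered}
\end{equation}
and the same formulas hold on $W(R)$. Since $I_m^k\subset I_{mk}$, the families $\cI_{\langle n\rangle}=(I_{n!})^{(1/n!)}$ satisfy $v(\cI_{\langle n\rangle})=v(I_{n!})/n!\downarrow v(\cI)$.

\begin{Lemma}\label{Families}
\begin{enumerate}
\item[1)] $e(\cI(1),\ldots,\cI(d))$ depends only on the functions $v\mapsto v(\cI(j))$ on $V(R)$. It is nondecreasing, additive and positively homogeneous in each of them.
\item[2)] If $v(\cI(j,n))\downarrow v(\cI(j))$ as $n\to\infty$ for all $v$ and $j$, then $e(\cI(1,n),\ldots,\cI(d,n))$ decreases to $e(\cI(1),\ldots,\cI(d))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Theorems 1.5 and 2.3 \cite{C}, $e(\cI(1),\ldots,\cI(d))$ is both the limit and the infimum of the numbers $e(I(1)_{n_1},\ldots,I(d)_{n_d})/(n_1\cdots n_d)$. The limit gives additivity for products. Taking the infimum over $n_1$ first and using (\ref{degree}), we get
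$$
e(\cI(1),\ldots,\cI(d))=\inf_{n_2,\ldots,n_d}\frac{1}{n_2\cdots n_d}\sum_v v(\cI(1))\,d_v(I(2)_{n_2},\ldots,I(d)_{n_d}).
$$
Each of these sums is finite. This proves 1), by symmetry. Interchanging two infima proves 2) when only one argument varies. In general, monotonicity shows that the limit in 2) is the infimum of $e(\cI(1,n_1),\ldots,\cI(d,n_d))$ over all $n_1,\ldots,n_d$. This infimum can be taken one argument at a time.
\end{proof}

\section{The multiplicity of a join}\label{SecJoin}

In this section we prove Theorem \ref{Integral}, with the notation (\ref{notation}). By (\ref{vals}) and Lemma \ref{Families},
$$
\Phi(t)\le\min\{e_0,t^pe_p\},\qquad \Phi(t)\le\Phi(t')\le(t'/t)^p\Phi(t)\quad\mbox{for }t\le t'.
$$
Hence $\Phi$ is continuous and the integral in the theorem converges.

Suppose first that $\cI$, $\cJ$ and $\cK$ are ideals $I$, $J$ and $K=(K_1,\ldots,K_{d-p})$. Put
$$
a_v=v(I),\quad b_v=v(J),\quad r_v=a_v/b_v,\quad \gamma_{v,k}=d_v(I^{[p-1-k]},J^{[k]},K)\quad(0\le k<p),
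$$
and $\gamma_{v,-1}=\gamma_{v,p}=0$. Only a finite set $\Omega$ of valuations has some $\gamma_{v,k}\ne0$. By (\ref{degree}),
\begin{equation}\label{eks}
\sum_va_v\gamma_{v,k}=e_k,\qquad \sum_vb_v\gamma_{v,k}=e_{k+1}\qquad(0\le k<p).
\end{equation}

\begin{Proposition}\label{Exact}
For all $t>0$,
$$
\Phi(t)=e_0-\sum_{k=0}^{p-1}t^k\sum_v(a_v-tb_v)_+\gamma_{v,k}.
$$
\end{Proposition}

\begin{proof}
By continuity we may assume that $t=m/n$ is rational. Let $H=I^n+J^m$. Then $v(H)=n\,v(I\vee J^{(t)})$ for all $v$, so $e(H^{[p]},K)=n^p\Phi(t)$. Replace the $p$ copies of $I^n$ in $e((I^n)^{[p]},K)$ by $H$, one at a time. By (\ref{degree}),
$$
n^pe_0-n^p\Phi(t)=\sum_{k=0}^{p-1}\sum_v(na_v-mb_v)_+\,d_v\big((I^n)^{[p-1-k]},H^{[k]},K\big).
$$
Only valuations with $v(J^m)<v(I^n)$ contribute. For these, Lemma \ref{Local} lets us replace each $H$ by $J^m$, so the last factor is $n^{p-1-k}m^k\gamma_{v,k}$.
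\end{proof}

For $0\le k\le p$ let $h_{v,k}=b_v\gamma_{v,k-1}-a_v\gamma_{v,k}$. For $s>0$, define
\begin{equation}\label{cdef}
c_k(s)=\sum_{r_v>s}h_{v,k}\quad(0<k\le p),\qquad c_k(s)=-\sum_{r_v\le s}h_{v,k}\quad(0\le k<p).
\end{equation}
The two definitions agree for $0<k<p$ by (\ref{eks}). Expanding in powers of $t$ gives
$$
\sum_{k=0}^pc_k(s)t^k=e_0-\sum_{k=0}^{p-1}t^k\sum_{r_v>s}(a_v-tb_v)\gamma_{v,k}.
$$
Comparing with Proposition \ref{Exact}, we obtain
\begin{equation}\label{minpoly}
\Phi(t)=\sum_{k=0}^pc_k(t)t^k=\min_{s>0}\sum_{k=0}^pc_k(s)t^k.
\end{equation}

\begin{Lemma}
For all $t>0$ and $0\le k\le p$,
\begin{equation}\label{cpos}
c_k(t)\ge0.
\end{equation}
\end{Lemma}

\begin{proof}
This is clear for $k=0$ and $k=p$, so let $0<k<p$. Since $c_k$ is a right continuous step function, we may assume that $t=m/n$ is rational and differs from $r_v$ for all $v\in\Omega$. Let $H=I^n+J^m$ and $T=(I^{[p-1-k]},J^{[k-1]},K)$. Then $d_v(I,T)=\gamma_{v,k-1}$ and $d_v(J,T)=\gamma_{v,k}$. We compute $e(H,I,T)$ from (\ref{degree}) in two ways. First,
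$$
e(H,I,T)=\sum_vv(H)d_v(I,T)=n\sum_{r_v<t}a_v\gamma_{v,k-1}+m\sum_{r_v>t}b_v\gamma_{v,k-1}.
$$
Second, discarding the nonnegative terms with $r_v=t$ and using Lemma \ref{Local},
$$
e(H,I,T)=\sum_va_vd_v(H,T)\ge n\sum_{r_v<t}a_v\gamma_{v,k-1}+m\sum_{r_v>t}a_v\gamma_{v,k}.
$$
Subtracting gives $m\,c_k(t)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Integral}]
We begin with ideals. For $0\le k\le p$, $t^k$ is a concave function of $t^p$. So $\Phi$ is concave in $t^p$ by (\ref{minpoly}) and (\ref{cpos}).

Fix $0<i<p$ and let $M_k=\int_0^\infty c_k(t)t^{k-i-1}dt\ge0$. Integrate the first formula of (\ref{cdef}) when $k>i$ and the second when $k<i$. In both cases,
$$
(k-i)M_k=\sum_vr_v^{k-i}h_{v,k}=\sum_vb_v\big(r_v^{k-i}\gamma_{v,k-1}-r_v^{k+1-i}\gamma_{v,k}\big).
$$
The sums over $k$ telescope, and (\ref{eks}) gives
$$
\sum_{k>i}(k-i)M_k=\sum_va_v\gamma_{v,i}=e_i,\qquad \sum_{k<i}(i-k)M_k=\sum_vb_v\gamma_{v,i-1}=e_i.
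$$
All the $M_k$ are nonnegative, so
$$
\int_0^\infty\Phi(t)\frac{dt}{t^{i+1}}=\sum_{k=0}^pM_k\ge\frac{e_i}{p-i}+\frac{e_i}{i}=\frac{p}{i(p-i)}\,e_i.
$$

Now let $\cI$, $\cJ$ and $\cK$ be arbitrary. By homogeneity, the theorem holds for $\cI_{\langle n\rangle}$, $\cJ_{\langle n\rangle}$ and the $\cK(j)_{\langle n\rangle}$. By Lemma \ref{Families}, the corresponding numbers and functions decrease to $e_i$ and $\Phi$ as $n\to\infty$. Concavity passes to the limit, and so does the inequality, by dominated convergence.
\end{proof}

For $\xi,\eta\ge0$ and $0<i<p$, direct integration gives
\begin{equation}\label{mellin}
\frac{i(p-i)}{p}\int_0^\infty\min\{\xi,\eta t^p\}\frac{dt}{t^{i+1}}=\xi^{1-i/p}\eta^{i/p}.
\end{equation}
Theorem \ref{Integral} therefore contains the inequalities of Teissier, Rees and Sharp,
\begin{equation}\label{TRS}
e_i^p\le e_0^{p-i}e_p^i .
\end{equation}
For $p=2$ they imply that, for any list $\cT$ of $d-2$ families,
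\begin{equation}\label{psd}
e(\cI,\cI,\cT)-2e(\cI,\cJ,\cT)+e(\cJ,\cJ,\cT)\ge0.
\end{equation}
In particular, $e(\cI^{[d-i]},\cJ^{[i]})$ is a convex function of $i$.

\section{The optimal Minkowski inequality}\label{SecStab}

The next lemma is a case of Gilardoni's extension \cite{G} of Pinsker's inequality. We include a short proof.

\begin{Lemma}\label{Pinsker}
$B_\theta(x,\delta)\le1-2\theta(1-\theta)\delta^2$.
\end{Lemma}

\begin{proof}
By continuity, assume that $0<x<1-\delta$. Let $\rho$ be the probability measure on $(0,1)$ with density proportional to $\tau^{\theta-1}(1-\tau)^{-\theta}$. Then $\int\tau(1-\tau)\,d\rho=\theta(1-\theta)/2$. For $a,b>0$, the substitution $z=\tau/(1-\tau)$ shows that
$$
a^{1-\theta}b^\theta=\int\frac{ab}{\tau a+(1-\tau)b}\,d\rho=\int\Big((1-\tau)a+\tau b-\frac{\tau(1-\tau)(a-b)^2}{\tau a+(1-\tau)b}\Big)d\rho .
$$
Add these identities for $(a,b)=(x,x+\delta)$ and $(a,b)=(1-x,1-x-\delta)$. The two denominators sum to $1$, so their reciprocals sum to at least $4$. Thus $B_\theta(x,\delta)\le1-4\delta^2\int\tau(1-\tau)\,d\rho$.
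\end{proof}

\begin{Theorem}[Theorem \ref{Main} of the introduction when $p=d$]\label{MainMixed}
With the notation of Subsection \ref{SubMixed}, suppose that $e_0,e_p>0$. Then 1)--4) of Theorem \ref{Main} hold with $d$ replaced by $p$ and $e(\cI\cJ)$ replaced by $e((\cI\cJ)^{[p]},\cK)$. If $p=2$, then $e_1^2\le(1-\delta^2)e_0e_2$.
\end{Theorem}

\begin{proof}
To prove 1), twist $\cI$ and $\cJ$ so that $\alpha=\beta=1$. Then $\Phi(1)=1-\delta$. Put $s=t^p$. By concavity there are real numbers $x,y$ with $x+y=1-\delta$ and $\Phi(t)\le x+ys$ for all $s>0$. Since $\Phi\ge0$, both $x$ and $y$ are nonnegative. We claim that
$$
\Phi(t)\le\min\{1,s,x+ys\}=\min\{x,(1-y)s\}+\min\{1-x,ys\}.
$$
Indeed, the right side is the minimum of $1$, $s$, $x+ys$ and $(1-x)+(1-y)s$. The last of these is at least $(2-x-y)\min\{1,s\}\ge\min\{1,s\}$. Now Theorem \ref{Integral} and (\ref{mellin}) give
$$
e_i\le x^{1-i/p}(1-y)^{i/p}+(1-x)^{1-i/p}y^{i/p}=B_{i/p}(x,\delta).
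$$
This is 1), and 2) follows by Lemma \ref{Pinsker}.

For general $\alpha$ and $\beta$, multilinearity and 2) give
$$
e((\cI\cJ)^{[p]},\cK)=\sum_{i=0}^p\binom pie_i\le(\alpha+\beta)^p\Big(1-\frac{2(p-1)}{p}\frac{\alpha\beta}{(\alpha+\beta)^2}\delta^2\Big).
$$
Since $(1-z)^{1/p}\le1-z/p$, this proves 3).

The function $\phi(a,b)=(a^{1/p}+b^{1/p})^p$ is symmetric, concave and homogeneous of degree one on $\RR_{\ge0}^2$. Hence it is superadditive. If $\alpha=\beta=1$, then 1) gives
$$
e((\cI\cJ)^{[p]},\cK)\le\phi(x,x+\delta)+\phi(1-x-\delta,1-x)\le\phi(1-\delta,1+\delta),
$$
which is 4). For $p=2$ it reads $2+2e_1\le2+2\sqrt{1-\delta^2}$, and the last assertion follows by homogeneity.
\end{proof}

\begin{Remark}\label{Darvas}
{\rm For analytically irreducible $R$, Qi \cite{Q} studies the distance $d_1(\cA,\cB)=2e(\cA\cap\cB)-e(\cA)-e(\cB)$ between filtrations, where the intersection is termwise. Since $A_n+B_n\subset(\cA\vee\cB)_n$,
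$$
\ell(R/A_n\cap B_n)+\ell(R/(\cA\vee\cB)_n)\le\ell(R/A_n)+\ell(R/B_n).
$$
The formula (\ref{volmult}) below then gives $d_1(\cI^{(1/\alpha)},\cJ^{(1/\beta)})\le2\delta$. So 2)--4) of Theorem \ref{Main} also hold with half of this distance in place of $\delta$.}
\end{Remark}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Let $y_1,\ldots,y_d$ be a system of parameters. Put $Q=(y_1,\ldots,y_d)$ and
$$
A_1=(y_1^N,y_2,\ldots,y_d),\qquad A_2=(y_1,y_2^N,y_3,\ldots,y_d).
$$
Then $A_1+A_2=Q$ and $e(A_1)=e(A_2)=Ne(Q)$. If $d_v(A_1^{[d-1]})>0$, then $v(A_2)=v(A_1)/N$ by Lemma \ref{Param}. So $e(A_1^{[d-1]},A_2)=e(Q)$ by (\ref{degree}), and likewise $e(A_1,A_2^{[d-1]})=e(Q)$. By convexity, $e(A_1^{[d-i]},A_2^{[i]})\le e(Q)$ for $0<i<d$. Since $Q$ contains $A_1$ and $A_2$, every mixed multiplicity of $A_1$, $A_2$ and $Q$, other than $e(A_1)$ and $e(A_2)$, is at most $e(Q)$.

For $s\in\RR_{\ge0}^2$, put $A^s=A_1^{(s_1)}A_2^{(s_2)}$. Let $s,t\in[0,C]^2$ and $m_j=\min\{s_j,t_j\}$. By (\ref{vals}),
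$$
v(A^m)\le v(A^s\vee A^t)\le v(A^m)+C\min\{v(A_1),v(A_2)\}=v(A^m)+Cv(Q).
$$
By Lemma \ref{Families}, we have, as $N\to\infty$ and uniformly in $s$ and $t$,
\begin{align*}
e\big((A^s)^{[d-i]},(A^t)^{[i]}\big)&=Ne(Q)\big(s_1^{d-i}t_1^i+s_2^{d-i}t_2^i\big)+O(1),\\
e(A^s\vee A^t)&=Ne(Q)\big(m_1^d+m_2^d\big)+O(1).
\end{align*}

By a diagonal argument, it suffices to treat a dense set of pairs $(x,\delta)$. So we may assume that
$$
x=\frac{a_1^d}{a_1^d+a_2^d},\qquad x+\delta=\frac{b_1^d}{b_1^d+b_2^d}
$$
for positive integers $a_j,b_j$. Take $I=A_1^{a_1}A_2^{a_2}$ and $J=A_1^{b_1}A_2^{b_2}$. Twist them so that both have multiplicity $Ne(Q)$. They then have the same valuations as families $A^s$ and $A^t$, where
$$
(s_1^d,s_2^d)\to(x,1-x),\qquad (t_1^d,t_2^d)\to(x+\delta,1-x-\delta).
$$
The first formula shows that the normalized mixed multiplicities tend to $B_{i/d}(x,\delta)$. The second shows that $1-\delta(I,J)\to x+(1-x-\delta)=1-\delta$.

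Finally, take $x=(1-\delta)/2$. Then $B_\theta(x,\delta)=1-2\theta(1-\theta)\delta^2+O(\delta^4)$, so the coefficients in 2) and 3) cannot be increased. Also $\phi(x,x+\delta)+\phi(1-x-\delta,1-x)=\phi(1-\delta,1+\delta)$, so 4) becomes an equality in the limit.
\end{proof}

\section{Rees's theorem and the equality cases}\label{SecEq}

Explicitly, $W(R)$ is the set of maps $w:R\to[0,\infty]$ satisfying
$$
w(0)=\infty,\quad w(1)=0,\quad w(fg)=w(f)+w(g),\quad w(f+g)\ge\min\{w(f),w(g)\}
$$
and $w(m_R)=1$. It is a closed, hence compact, subspace of $[0,\infty]^R$. It contains $v/v(m_R)$ for every $v\in V(R)$. At a smooth complex point, measures like the following were constructed by Boucksom, Favre and Jonsson \cite{BFJ1}.

\begin{Proposition}\label{Measure}
For every list $\cL$ of $d-1$ graded $m_R$-families, there is a unique Radon measure $\mu_{\cL}$ on $W(R)$ such that $\int w(\cI)\,d\mu_{\cL}=e(\cI,\cL)$ for all graded $m_R$-families $\cI$. If $\cL$ consists of ideals, then $\mu_{\cL}$ is a finite sum of point masses, with mass $v(m_R)d_v(\cL)$ at $v/v(m_R)$.
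\end{Proposition}

\begin{proof}
The continuous functions $w\mapsto(w(I)-w(J))/n$, with $I,J$ $m_R$-primary and $n>0$, form a $\QQ$-vector space $F$ containing the rational constants. It is closed under minima, because $w(I+J)=\min\{w(I),w(J)\}$. It separates points, because $w((f)+m_R^n)=\min\{w(f),n\}$ for $f\in m_R$. By the Stone--Weierstrass theorem, $F$ is dense in the space of continuous functions.

By Lemma \ref{Families}, $w(I)\mapsto e(I,\cL)$ extends to a positive linear functional on $F$. It is therefore given by a unique Radon measure. The formula for a family $\cI$ follows from $w(I_{n!})/n!\downarrow w(\cI)$, monotone convergence and Lemma \ref{Families}. The last statement follows from (\ref{degree}) and uniqueness.
\end{proof}

For $p=d$, the next theorem is the form of Rees's theorem proven in \cite{BLQ} and in Theorem 1.12 \cite{C}. The repeated use of the Cauchy--Schwarz inequality in its proof comes from uniqueness arguments for Monge--Amp\`ere equations \cite{Bl}, \cite{YZ}.

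\begin{Theorem}\label{Rees}
Let $\cA$ and $\cB$ be graded $m_R$-families.
\begin{enumerate}
\item[1)] If $w(\cA)=w(\cB)$ holds $\cK$-almost everywhere, then $e(\cA^{[p-i]},\cB^{[i]},\cK)$ does not depend on $i$.
\item[2)] If $A_n\subset B_n$ for all $n$ and $e(\cA^{[p]},\cK)=e(\cB^{[p]},\cK)$, then $w(\cA)=w(\cB)$ holds $\cK$-almost everywhere.
\end{enumerate}
\end{Theorem}

\begin{proof}
In 1), we have $e(\cA,L,\cK)=e(\cB,L,\cK)$ for all lists $L$ of $p-1$ ideals. By Lemma \ref{Families}, the same holds for lists of graded families. So the copies of $\cA$ may be replaced by $\cB$ one at a time.

For 2), let $L_1$ be an $m_R$-primary ideal. By monotonicity, all the numbers $e(\cA^{[p-i]},\cB^{[i]},\cK)$ are equal. Fix $0\le k\le p-2$ and let $\cT=(\cA^{[p-2-k]},\cB^{[k]},\cK)$. By Lemma \ref{Families}, $e(\,\cdot\,,\cdot\,,\cT)$ extends to a symmetric bilinear form on the real vector space of functions $v\mapsto v(\cI)-v(\cJ)$. The form is positive semidefinite by (\ref{psd}), and $v(\cA)-v(\cB)$ has square zero. By the Cauchy--Schwarz inequality,
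$$
e(\cA,L_1,\cT)=e(\cB,L_1,\cT).
$$
Combining these equalities for $k=0,\ldots,p-2$ gives
$$
e(\cA^{[p-1]},L_1,\cK)=e(\cB^{[p-1]},L_1,\cK).
$$
This is the hypothesis again, with $p-1$ and $(L_1,\cK)$ in place of $p$ and $\cK$. Repeating the argument, we reach $e(\cA,L,\cK)=e(\cB,L,\cK)$ for every list $L$ of $p-1$ ideals. Thus the nonnegative function $w(\cA)-w(\cB)$ has integral zero for $\mu_{L,\cK}$.
\end{proof}

\begin{Lemma}\label{Extreme}
Let $K=(K_1,\ldots,K_{d-p})$ be a list of $m_R$-primary ideals. A valuation $v\in V(R)$ is $K$-extreme if and only if $d_v(L_1,\ldots,L_{p-1},K)>0$ for some $m_R$-primary ideals $L_j$.
\end{Lemma}

\begin{proof}
Write $v=v_E$ on a model $X$ where all the ideals are invertible. Generators of the $d-1$ ideals define a morphism from $E$ to a product of $d-1$ projective spaces over $R/m_R$. Let $Y$ be its image. By the projection formula, $d_v(L_1,\ldots,L_{p-1},K)>0$ if and only if $Y$ has dimension $d-1$ and positive multidegree of type $(1,\ldots,1)$.

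By Theorem A \cite{CCLMZ}, which holds over any field, this happens if and only if the projection of $Y$ to every product of $s$ of the factors has dimension at least $s$. For the factors belonging to $K_j$ with $j\in S$, this dimension is the transcendence degree in the definition of an extreme valuation. So positivity implies that $v$ is extreme.

Conversely, let $v$ be extreme. Choose $X$ on which $v=v_E$ and the $K_j$ are invertible, and take every $L_j$ to be an ideal whose normalized blowup is $X$. The morphism from $E$ defined by $L_j$ is finite. So every projection involving an $L_j$ has dimension $d-1$, and the criterion is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Equality}]
We have $e((\cI\cJ)^{[p]},\cK)=\sum\binom pie_i$ and $e_i\le\alpha^{p-i}\beta^i$, so 1) implies 2). By Theorem \ref{MainMixed}, 2) implies 3).

Suppose that $\delta=0$. Then Theorem \ref{Rees} applies to the inclusions of $\cI^{(1/\alpha)}$ and of $\cJ^{(1/\beta)}$ in their join. Hence $w(\cI)/\alpha$ and $w(\cJ)/\beta$ both equal their minimum $\cK$-almost everywhere, which is 4).

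If 4) holds, then 1) of Theorem \ref{Rees} gives $e_i=\alpha^{p-i}\beta^i$ for all $i$, and so 1) holds. When $\cK$ consists of ideals, 4) and 5) are equivalent by Proposition \ref{Measure} and Lemma \ref{Extreme}.
\end{proof}

The case $e(\cI)=0$ of Theorem \ref{Old} also follows. Equality holds by (\ref{TRS}). Theorem \ref{Rees}, with $p=d$, $\cA=\cI$ and $B_n=m_R$ for $n>0$, shows that $v(\cI)=0$ for all $v$.

\begin{Example}\label{Irrational}
Let $2\le p<d$. There is a list $\cK$ for which no subset $\Sigma\subset V(R)$ has the following property: whenever $e_0,e_p>0$, condition 1) of Theorem \ref{Equality} holds if and only if $\beta v(\cI)=\alpha v(\cJ)$ for all $v\in\Sigma$.
\end{Example}

\begin{proof}
Let $y_1,\ldots,y_d$ be a system of parameters. For $a\in\RR_{>0}^d$, let $\cQ(a)_n$ be generated by the monomials $y^\xi$ with $\sum\xi_j/a_j\ge n$. Then $v(\cQ(a))=\min_ja_jv(y_j)$. Write $\cQ=\cQ(a)$, and let $\cQ_j$ be obtained by doubling $a_j$. We claim that
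\begin{equation}\label{double}
e(\cQ_j)=2e(\cQ)>0,\qquad e(\cQ_j^{[i]},\cQ^{[d-i]})=e(\cQ)\quad(0\le i<d).
\end{equation}
If the $a_j$ are integers, then $\cQ$ has the same valuations as the ideal $(y_1^{a_1},\ldots,y_d^{a_d})$, and so $e(\cQ)=a_1\cdots a_d\,e((y_1,\ldots,y_d))$. Lemma \ref{Param} and (\ref{degree}) give $e(\cQ_j^{[d-1]},\cQ)=e(\cQ_j)/2$. These formulas extend to real $a$ by Lemma \ref{Families}. The cases $i<d-1$ follow by monotonicity.

Now choose $a$ with $a_j/a_k$ irrational for $j\ne k$, and let $\cK=(\cQ^{[d-p]})$. By (\ref{double}), each pair $(\cQ_j,\cQ)$ satisfies 1) with $\alpha=\beta$. For any $v\in V(R)$, the numbers $v(y_j)$ are positive integers. So $\min_ja_jv(y_j)$ is attained at a single index $j$, and then $v(\cQ_j)>v(\cQ)$. Thus $\Sigma$ would have to be empty, and 1) would hold for all pairs.

But let $\cQ'$ be obtained from $\cQ$ by halving $a_1$. By (\ref{double}) applied to $\cQ'$, the pair $(\cQ,\cQ')$ has $e_0=2e(\cQ')$ and $e_1=\cdots=e_p=e(\cQ')$. So 1) fails for this pair.
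\end{proof}

\section{A bound at each valuation}\label{SecBonn}

In this section $e_i=e(\cI^{[d-i]},\cJ^{[i]})$. We use Cutkosky's volume $=$ multiplicity formula, as stated in Theorems 1.1 and 1.2 \cite{C}. Let $S$ be a Noetherian local ring of dimension $r$ such that the nilradical of $\hat S$ has dimension less than $r$. Then for every graded $m_S$-family $\mathcal C=\{C_n\}$,
\begin{equation}\label{volmult}
\lim_{n\to\infty}r!\,\frac{\ell(S/C_n)}{n^r}=e(\mathcal C).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Bonnesen}]
{\it Step 1: reductions.} The inequality for the ideals $I_n$ and $J_n$, divided by $n^d$, gives the theorem in the limit. So we may assume that $\cI$ and $\cJ$ are ideals $I$ and $J$.

Let $v\in V(\hat R/P)$. The ideal $I(v)_n\hat R$ is the $n$-th valuation ideal of $v$ in $\hat R$, so it contains $P+m_R^n\hat R$. Let $P'\ne P$ be another minimal prime with $\dim \hat R/P'=d$. Choose a system of parameters $y_1,\ldots,y_d$ of $\hat R/P'$ with $y_1$ in the image of $P$. The image of $I(v)_n$ generates an ideal containing $(y_1,y_2^n,\ldots,y_d^n)$, so its multiplicity is $O(n^{d-1})$. Hence
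$$
e(\cI(v))=\ell(\hat R_P)\,e(\cI(v)\hat R/P).
$$
Each such prime contributes a nonnegative amount to $e_0-2e_1+e_2$, by (\ref{psd}). We may therefore assume that $R$ is a complete local domain. By (\ref{psd}), we may also assume that the integer $c=v(I)-v(J)$ is positive.

{\it Step 2: a generic element of $J$.} Write $J=(g_1,\ldots,g_q)$ and put
$$
R'=R[X_1,\ldots,X_q]_{m_RR[X]},\qquad g=\sum X_jg_j,\qquad S=R'/gR'.
$$
Extension from $R$ to $R'$ preserves colengths of ideals. The ring $S$ is excellent of dimension $d-1\ge1$. A nonmaximal prime of $S$ omits some $g_j$, and $R[X][1/g_j]/(g)$ is a polynomial ring over $R[1/g_j]$. So the nilradical of $S$ has finite length. By excellence, the same is true of $\hat S$. Thus (\ref{volmult}) holds on $S$.

We claim that for every $m_R$-primary ideal $C$,
\begin{equation}\label{cut}
e(CS)\ge e(C^{[d-1]},J).
\end{equation}
For an $m_R$-primary ideal $Y$ we have $YR'\subset YJR':g$, and therefore
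$$
\ell(R/YJ)-\ell(R/Y)\le\ell(S/YJS).
$$
Take $Y=C^nJ^m$ with $m$ large and fixed. For large $n$, the left side is a polynomial in $n$ with leading term $e(C^{[d-1]},J)n^{d-1}/(d-1)!$ (Theorem 17.4.2 \cite{HS}). The right side is at most $\ell(S/C^{n+h}S)$, where $C^h\subset J^{m+1}$. This proves (\ref{cut}).

{\it Step 3: inner parallel ideals.} For $n>0$ and $0\le k\le n$, let
$$
C_{n,k}=\{f\in R\mid u(f)\ge nu(I)-ku(J)\mbox{ for all }u\in V(R)\}.
$$
Then $I^n\subset C_{n,k}\subset I(v)_{cn}$, so $C_{n,k}$ is $m_R$-primary. These ideals increase with $k$, and $C_{n,k}C_{n',k'}\subset C_{n+n',k+k'}$.

Extend each $u$ to $R'$ by giving a polynomial the least value of its coefficients. Then $C_{n,k}R'$ is defined by the same inequalities, and $u(g)=u(J)$. Hence $C_{n,k}R':g=C_{n,k+1}R'$ for $k<n$, which gives
$$
\ell(R/C_{n,k})-\ell(R/C_{n,k+1})=\ell(S/C_{n,k}S).
$$
Summing over $k$, we obtain
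\begin{equation}\label{sum}
\ell(R/I^n)-\ell(R/I(v)_{cn})\ge\sum_{k=0}^{n-1}\ell(S/C_{n,k}S).
\end{equation}

{\it Step 4: the estimate.} Let $C=C_{n,k}$. By (\ref{degree}),
$$
e(C,I^{[d-2]},J)\ge ne_1-ke_2.
$$
We also have
$$
e(C,I^{[d-2]},J)^{d-1}\le e(C^{[d-1]},J)\,e_1^{d-2}.
$$
This is trivial for $d=2$, and for $d\ge3$ it is (\ref{TRS}) with $p=d-1$ and $\cK=(J)$. Put $\lambda=e_2/e_1>0$. Together with (\ref{cut}), these inequalities give
$$
e(C_{n,k}S)\ge e_1(n-k\lambda)_+^{d-1}.
$$
For $0\le s<1$, the ideals $C_{n,\lfloor sn\rfloor}S$ form a graded $m_S$-family. By (\ref{volmult}) on $S$,
$$
\lim_{n\to\infty}(d-1)!\,\frac{\ell(S/C_{n,\lfloor sn\rfloor}S)}{n^{d-1}}\ge e_1(1-s\lambda)_+^{d-1}.
$$
Multiply (\ref{sum}) by $d!/n^d$ and write its right side as an integral over $s\in[0,1)$. By (\ref{volmult}) on $R$ and Fatou's lemma,
$$
e_0-c^de(\cI(v))\ge d\int_0^1e_1(1-s\lambda)_+^{d-1}ds=\frac{e_1}{\lambda}\big(1-(1-\lambda)_+^d\big).
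$$
Since $(1-\lambda)_+^d\le(1-\lambda)^2$, the right side is at least $e_1(2-\lambda)=2e_1-e_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BonnCor}]
Let $f_i=1-e_i/(\alpha^{d-i}\beta^i)$ and $q=2f_1-f_2$. Theorem \ref{Bonnesen}, applied to $\cI^{(1/\alpha)}$ and $\cJ^{(1/\beta)}$, gives
$$
q\ge e(\cI(v))\big(v(\cI)/\alpha-v(\cJ)/\beta\big)_+^d.
$$
The sequence $f_i$ is concave by (\ref{psd}), and $f_0=f_d=0$. Put $f_0'=0$ and $f'_i=f_i-\frac{d-i}{d}q$ for $1\le i\le d$. The second difference of $f'$ is zero at $i=1$ and equals that of $f$ at $i>1$. So $f'$ is concave and vanishes at both ends, and hence $f'_i\ge0$. Therefore
$$
(\alpha+\beta)^d-e(\cI\cJ)=\sum_{i=1}^{d-1}\binom di\alpha^{d-i}\beta^if_i\ge q\sum_{i=1}^{d-1}\binom{d-1}{i}\alpha^{d-i}\beta^i.
$$
The last sum is $\alpha\big((\alpha+\beta)^{d-1}-\alpha^{d-1}\big)$.
\end{proof}

\begin{Example}\label{Corner}
The exponent $d$ in Theorem \ref{Bonnesen} and Corollary \ref{BonnCor} cannot be lowered, even for a fixed ring, a fixed valuation and a fixed $\cJ$.
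\end{Example}

\begin{proof}
Let $R$ be a power series ring in $y_1,\ldots,y_d$ over a field, and let $v$ be the order of vanishing. Write $|\xi|=\sum\xi_j$ and put
$$
\Gamma=\{\xi\in\RR_{\ge0}^d\mid |\xi|+\xi_j\ge d+1\mbox{ for all }j\},\qquad \Gamma_\epsilon=\Gamma\cap\{|\xi|\ge d+\epsilon\}.
$$
Let $J_n$ and $I_n$ be generated by the monomials with exponents in $n\Gamma$ and $n\Gamma_\epsilon$ respectively. The minimum of $|\xi|$ on $\Gamma$ is $d$, and it is attained only at the vertex $(1,\ldots,1)$. So $v(\cI)-v(\cJ)=\epsilon$.

For small $\epsilon$, the set $\Gamma\setminus\Gamma_\epsilon$ is a simplex whose volume is proportional to $\epsilon^d$. Thus $e_0-e_d=O(\epsilon^d)$ by (\ref{volmult}). Since $e_0\ge e_1\ge\cdots\ge e_d$, both $e_0-2e_1+e_2$ and $(\alpha+\beta)^d-e(\cI\cJ)$ are $O(\epsilon^d)$. On the other hand, $v(\cI)/\alpha-v(\cJ)/\beta=\epsilon/\beta+O(\epsilon^d)$.
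\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.

\bibitem{Bl} Z. B\l ocki, Uniqueness and stability for the complex Monge--Amp\`ere equation on compact K\"ahler manifolds, Indiana Univ. Math. J. 52 (2003), 1697--1701.

\bibitem{BLQ} H. Blum, Y. Liu and L. Qi, Convexity of multiplicities of filtrations on local rings, arXiv:2208.04902.

\bibitem{BFJ1} S. Boucksom, C. Favre and M. Jonsson, Valuations and plurisubharmonic singularities, Publ. Res. Inst. Math. Sci. 44 (2008), 449--494.

\bibitem{BFJ2} S. Boucksom, C. Favre and M. Jonsson, Differentiability of volumes of divisors and a problem of Teissier, J. Algebraic Geom. 18 (2009), 279--308.

\bibitem{CCLMZ} F. Castillo, Y. Cid-Ruiz, B. Li, J. Monta\~no and N. Zhang, When are multidegrees positive?, Adv. Math. 374 (2020), 107382.

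\bibitem{CRM} Y. Cid-Ruiz and J. Monta\~no, Mixed multiplicities of graded families of ideals, arXiv:2010.11862.

\bibitem{C8} S. D. Cutkosky, The Minkowski equality for filtrations, arXiv:2007.06025.

\bibitem{C} S. D. Cutkosky, Multiplicities of graded families of ideals on Noetherian local rings, arXiv:2603.06844.

\bibitem{CM} S. D. Cutkosky and J. Monta\~no, Multiplicities and degree functions in local rings via intersection products, arXiv:2503.14429.

\bibitem{CSS} S. D. Cutkosky, P. Sarkar and H. Srinivasan, Mixed multiplicities of filtrations, Trans. Amer. Math. Soc. 372 (2019), 6183--6211.

\bibitem{Di} V. I. Diskant, A generalization of Bonnesen's inequalities, Soviet Math. Dokl. 14 (1973), 1728--1731.

\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, A refined Brunn--Minkowski inequality for convex sets, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2511--2519.

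\bibitem{G} G. L. Gilardoni, On Pinsker's and Vajda's type inequalities for Csisz\'ar's $f$-divergences, IEEE Trans. Inform. Theory 56 (2010), 5377--5386.

\bibitem{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.

\bibitem{Ka} D. Katz, Note on multiplicity, Proc. Amer. Math. Soc. 104 (1988), 1021--1026.

\bibitem{Q} L. Qi, On the geometry of spaces of filtrations on local rings, arXiv:2409.01705.

\bibitem{R} D. Rees, Degree functions in local rings, Proc. Cambridge Philos. Soc. 57 (1961), 1--7.

\bibitem{RS} D. Rees and R. Y. Sharp, On a theorem of B. Teissier on multiplicities of ideals in local rings, J. London Math. Soc. 18 (1978), 449--463.

\bibitem{SvH} Y. Shenfeld and R. van Handel, The extremals of the Alexandrov--Fenchel inequality for convex polytopes, Acta Math. 231 (2023), 89--204.

\bibitem{T1} B. Teissier, Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es, Ann. of Math. 106 (1977), 38--44.

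\bibitem{T2} B. Teissier, On a Minkowski-type inequality for multiplicities II, in C. P. Ramanujam: A Tribute, Springer, 1978.

\bibitem{XZ} G. Xiong and D. Zou, The equality cases of the Aleksandrov--Fenchel inequality, arXiv:2612.11359.

\bibitem{YZ} X. Yuan and S.-W. Zhang, The arithmetic Hodge index theorem for adelic line bundles, Math. Ann. 367 (2017), 1123--1171.

\end{thebibliography}

\end{document}
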